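# The minimax Hamming risk of variable selection without a sparse Gram matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the rare and weak regression model with sparsity $p^{-\vartheta}$, Jin, Zhang and Zhang found the minimax Hamming risk up to a factor $p^{o(1)}$. They assumed that the rows of the design correlation matrix lie in an $\ell_\gamma$ ball with $\gamma<1$. We determine the risk up to a constant factor for every $\gamma<2/(1-\vartheta)$, and attain it in polynomial time. We show that the rate formula fails for every $\gamma\ge 2/(1-\vartheta)$. We also obtain the exact constant in a range of parameters, and an estimator that adapts to the sparsity and signal strength.

## 1. Model and previous results

Put $L=\log p$. Fix $\vartheta\in(0,1)$, $r>0$ and $a\ge1$, and set
$$\varepsilon=p^{-\vartheta},\qquad s=p\varepsilon,\qquad \tau=\sqrt{2rL},\qquad \rho=\frac{(\vartheta+r)^2}{4r}.$$
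We observe $X\in\mathbb R^{n\times p}$ and $Y=X\beta+z$, where $z\sim N(0,I_n)$ and $\beta_j=b_j\mu_j$. The $b_j$ are i.i.d. Bernoulli($\varepsilon$), and $X,b,z$ are independent. The vector $\mu$ is deterministic, with arbitrary signs and $\tau\le|\mu_j|\le a\tau$. Let $S$ be the support of $\beta$. With $d_H$ the Hamming distance, define
$$H(\hat\sigma)=\sup_\mu \mathbb E\,d_H(\hat\sigma,\operatorname{sgn}\beta),\qquad H^*=\inf_{\hat\sigma}H(\hat\sigma).$$
Estimators may be randomized. In a *fixed design* we put $\Gamma=X^\top X$. In a *Gaussian design* the rows of $X$ are i.i.d. $N(0,\Gamma/n)$, where $\Gamma$ is an unknown correlation matrix.

Building on Ji and Jin [2], Jin, Zhang and Zhang [1] treat Gaussian designs with $n=p^\kappa$, $\kappa>1-\vartheta$, and
$$\max_j\sum_i|\Gamma_{ij}|^\gamma\le A \tag{1}$$
for some $\gamma<1$. They also assume that principal submatrices of some order $g\ge2\rho/\vartheta$ have eigenvalues at least $c_0$, and that $a$ exceeds a constant depending on $\Gamma$. Their main theorem bounds the risk of Graphlet Screening, tuned with $(\vartheta,r)$ and screening sets of size at most $m_0$, by
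$$p^{o(1)}\Big[p^{1-(m_0+1)\vartheta}+\sum_jp^{-\rho_j^*}\Big]+o(1). \tag{2}$$
The exponents $\rho_j^*$ are recalled in Section 2. They prove a corresponding lower bound, and leave adaptation to $(\vartheta,r)$ open.

Ke, Jin and Fan [3] obtain rates, also up to $p^{o(1)}$, for Gram matrices that a finite-order linear filter makes sparse. Ke and Wang [4] compute the exponents of six methods for $2\times2$ block designs. Sharper results, including adaptive ones, are known for the sequence model [5] and for designs with independent Gaussian entries [6, 7]. I know of no earlier determination of $H^*$, even at the level of exponents, for general $\Gamma$ with bounded spectrum.

## 2. New results

Call $\nu=\nu_p>0$ *negligible* if $\nu L^C\to0$ for every $C$. Fix a negligible $\nu$, constants $A\ge1$ and $\gamma,c_0>0$, and an integer $m$ with $(m+1)\vartheta>\rho$. Let $\mathcal D$ be the class of positive semidefinite $\Gamma$ satisfying the following.

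* **(D1)** All $\Gamma_{jj}\le1+\nu$, and there is $\tilde\Gamma$ with $0\preceq\tilde\Gamma\preceq\Gamma$, all $\tilde\Gamma_{jj}\ge1-\nu$, and $\varepsilon\|\tilde\Gamma\|\le\nu$.
* **(D2)** For $\nu\le t\le1$, each row has at most $At^{-\gamma}$ entries of modulus greater than $t$.
* **(D3)** Every $m\times m$ principal submatrix has eigenvalues at least $c_0$.

Let $\mathcal X$ be the set of vectors with at most $m$ nonzero entries, all of modulus in $[\tau,a\tau]$. Write $\phi,\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$. For $x,x'\in\mathcal X$ put
$$\pi(x)=(\varepsilon/2)^{\|x\|_0},\qquad d^2=(x-x')^\top\Gamma(x-x'),$$
$$\psi(x,x')=\int\min\{\pi(x)\phi(t),\ \pi(x')\phi(t-d)\}\,dt.$$
Our rate is
$$\mathcal R=\sum_j\psi_j,\qquad \psi_j=\max\{\psi(x,x'):\operatorname{sgn}x_j\ne\operatorname{sgn}x'_j\}.$$
Define $\psi_j^+$ and $\mathcal R^+$ in the same way, using only pairs with $\|x\|_0+\|x'\|_0\ge2$.

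Let $\psi_\circ=\bar\Phi(t_\circ)+\frac\varepsilon2\Phi(t_\circ-\tau)$, where $t_\circ=\tau/2+\log(2/\varepsilon)/\tau$. This is $\psi$ for the zero vector against one signal of size $\tau$, when $\Gamma_{jj}=1$. We have $\psi_\circ\ge p^{-\rho-o(1)}$.

**Theorem 1.** Let $\Gamma\in\mathcal D$. Let the design be fixed, or Gaussian with $n\ge s/\nu$. There are a polynomial-time estimator $\hat\sigma$ and constants $c,C>0$ such that, for large $p$ and uniformly in $\Gamma$,
$$c\,\mathcal R\le H^*\le H(\hat\sigma)\le C\,\mathcal R .$$
If $r>\vartheta$, then also
$$(2-o(1))\,p\psi_\circ\le H^*\le H(\hat\sigma)\le(2+o(1))\,p\psi_\circ+C\mathcal R^+. \tag{3}$$

**Corollary 2.** Let $\Gamma$ be a correlation matrix satisfying (D3), and (1) with $\gamma<2/(1-\vartheta)$. In a Gaussian design, assume $s/n$ is negligible. Then the conclusions of Theorem 1 hold.

Suppose also that $1<r/\vartheta<3+2\sqrt2$ and $\max_{i\ne j}|\Gamma_{ij}|\le h$ for a constant $h<1-\frac12(1-\vartheta/r)^2$. Then
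$$H^*\sim H(\hat\sigma)\sim\frac{2^{1+(r-\vartheta)/(2r)}\,r^{3/2}}{(r^2-\vartheta^2)\sqrt{\pi\log p}}\;p^{1-\rho}.$$

**Theorem 3 (the range of $\gamma$ is optimal).** Let $\gamma\ge2/(1-\vartheta)$, $A>1$, $c_0<1$ and $r>\vartheta$. For large $p$ there is a correlation matrix satisfying (1) and (D3) for which $H^*\sim s$, in either design and for every $n$. For this matrix, $\sum_jp^{-\rho_j^*}\le p^{-c}s$ with a constant $c>0$.

**Theorem 4 (adaptation).** Fix $\eta_0,\bar r>0$ and $m\ge\bar r/\eta_0$. There is a polynomial-time estimator, not depending on $(\vartheta,r)$, such that
$$H(\hat\sigma)\le p^{o(1)}H^*+o(1)$$
whenever $\eta_0\le\vartheta\le1-\eta_0$, $\ \vartheta+\eta_0\le r\le\bar r$, $\ a=\sqrt{\bar r/r}$, and the hypotheses of Theorem 1 hold.

**Comparison with (2).** Let $k=\|x\|_0$, $k'=\|x'\|_0$ and $\alpha=d^2/\tau^2$. Using $\min(f,g)\le f^tg^{1-t}$ and optimizing over $t\in[0,1]$ gives
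$$-\frac{\log\psi(x,x')}{L}\ \ge\ \max(k,k')\,\vartheta+\frac{(\alpha r-|k-k'|\vartheta)_+^2}{4\alpha r}. \tag{4}$$
In [1], $\rho_j^*$ is the minimum of the right side over all pairs with different sign vectors and with $j$ in the union of their supports. Hence $\mathcal R\le\sum_jp^{-\rho_j^*}$.

Thus Corollary 2 covers every design in the main theorem of [1]. It removes the factor $p^{o(1)}$, both additive terms, and the lower restriction on $a$. The case $\gamma=2$ covers every correlation matrix of bounded operator norm that satisfies (D3), including dense and singular ones.

**Scope.** As in [1], the noise level is known, the support is Bernoulli, and the signals are $O(\sqrt L)$. The change-point design of [3] is not covered. Our estimator is new and is slower than Graphlet Screening. It uses the constants of the class, one semidefinite program, and polynomially many eigenvector computations and convex quadratic programs.

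**Method.** Without summable rows, many weak correlations can add up to much more than $\tau$, because the signs of $\mu$ are adversarial. Tropp [8] and Candès and Plan [9] avoid this difficulty by assuming random signs. Recent work on random supports treats prediction error [10] and basis pursuit for subsampled unitary matrices [11].

Our key step, Lemma 6, shows that large accumulated correlations can affect only a few coordinates near a random support, simultaneously for all error vectors. We combine it with the dependence graph of [1], tests between convex hypotheses [12], spectral trimming in the spirit of [13], and a filter modelled on those of robust statistics [14]. Adaptation uses Lepski's method [15].

## 3. Reductions

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(p^{-D})$ for every $D$. The loss is at most $p$, so such failures contribute $o(\psi_\circ)$ to the risk. We write $\|x\|_G^2=x^\top Gx$, and $x_I$ for $x$ with its entries outside $I$ set to zero.

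**Stability of $\psi$.** Regard $\psi$ as a function of $d^2$. Increasing $d^2$ by $t$ amounts to adding an independent observation from $N(0,1)$ or $N(\sqrt t,1)$. Since $\min(fg,f'g')\ge\min(f,f')\min(g,g')$,
$$2\bar\Phi(\sqrt t/2)\,\psi|_{d^2}\le\psi|_{d^2+t}\le\psi|_{d^2}. \tag{5}$$
So a negligible entrywise change of $\Gamma$ multiplies every $\psi(x,x')$ by $1+o(1)$, uniformly.

**Gaussian designs.** Bernstein's inequality gives $\max_{i,j}|(X^\top X-\Gamma)_{ij}|\le L/\sqrt n$ w.o.p. Hence $X^\top X$ inherits (D2) and (D3), with adjusted constants.

To check (D1), let $\Gamma_1$ be the spectral part of $\Gamma-\tilde\Gamma$ with eigenvalues above $\nu/\varepsilon$. Since $\operatorname{tr}(\Gamma-\tilde\Gamma)\le\nu p$, its rank is at most $s$. The matrix $\Gamma_0=\Gamma-\Gamma_1$ has norm at most $2\nu/\varepsilon$ and diagonal in $[1-\nu,1]$.

Realize $X=X_0+X_1$ with independent Gaussian designs of covariances $\Gamma_0/n$ and $\Gamma_1/n$. Let $P$ project onto the orthogonal complement of the column space of $X_1$. Then
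$$X_0^\top PX_0=X^\top PX\preceq X^\top X .$$
By $\chi^2$ concentration, the diagonal of this matrix is $1+O(\nu+L/\sqrt n)$ w.o.p. By Chevet's inequality and Gaussian concentration, $\|X_0\|\le2\|\Gamma_0\|^{1/2}+\sqrt{p/n}$ w.o.p., so $\varepsilon\|X_0\|^2=O(\nu)$.

Thus, w.o.p., $X^\top X\in\mathcal D$ with $\nu$ replaced by $C(\nu+L/\sqrt n)$. For upper bounds we may condition on $X$.

**Trimming.** For a fixed design, choose $G$ to minimize $\|G\|$ subject to $0\preceq G\preceq\Gamma$ and all $G_{jj}\ge1-\nu$. This does not use $\vartheta$. All entries of $\Gamma-G$ have modulus at most $2\nu$.

With $\Gamma^\dagger$ the pseudoinverse, $G\Gamma^\dagger\Gamma=G$ and $G\Gamma^\dagger G\preceq G$. Add independent $N(0,G-G\Gamma^\dagger G)$ noise to $G\Gamma^\dagger X^\top Y$. The result is
$$y=G\beta+w,\qquad w\sim N(0,G),\qquad \varepsilon\|G\|\le\nu,\qquad |G_{jj}-1|\le\nu. \tag{6}$$
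The matrix $G$ satisfies (D2) and (D3) after adjusting $\nu,A,c_0$. We work in (6) and, by (5), compute $\psi$ from $G$. In the analysis we may enlarge $\nu$ so that $\nu\ge\sqrt\varepsilon$.

**Thresholds.** Write $G=B^\delta+E^\delta$, where $B^\delta$ keeps the entries of modulus greater than $\delta$. These entries define the *$\delta$-graph*. Its degrees and $\|B^\delta\|$ are at most $K_\delta=2A\delta^{-\gamma}$. We use three thresholds: a constant $\delta_0>0$ and two small ones,
$$\delta_0\le\min\Big\{\frac12,\frac{\vartheta}{8ma^2r}\Big\},\qquad \delta_1=L^{-C_1},\qquad \delta_2=\delta_1^2K_{\delta_1}^{-4}.$$

We write $U\lesssim V$ if $U\le L^CV$ for large $p$, with an absolute exponent $C$ **that does not depend on $C_1$**. Only finitely many such exponents occur. We take $C_1$ sufficiently large compared with all of them.

Let $\mathcal B_j$ be the ball of radius $2m$ about $j$ in the $\delta_0$-graph. Its size is at most a constant $N$. Put $\bar T=\bigcup_{j\in T}\mathcal B_j$. Let $S_0$ be the union of those components of $S$ in the $\delta_2$-graph that have at most $m$ vertices. The *ideal data*, which we do not observe, are
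$$y^*=B^{\delta_2}\beta+w .$$

## 4. A local rule and the lower bounds

A *pattern* is the sign vector $\sigma$ of an element of $\mathcal X$. The set $\mathcal C_\sigma=\{x\in\mathcal X:\operatorname{sgn}x=\sigma\}$ is a box. A *contest at $j$* is a pair of patterns with $\sigma_j\ne\sigma'_j$, such that the union of their supports is connected in the $\delta_0$-graph. The number of contests at $j$ is bounded.

For each unordered contest, fix $(x,x')\in\mathcal C_\sigma\times\mathcal C_{\sigma'}$ minimizing $d=\|x-x'\|_G$, and put $\psi(\sigma,\sigma')=\psi(x,x')$. Given a data vector $y'$, say that $\sigma$ *beats* $\sigma'$ if
$$\Lambda(y'):=(x'-x)^\top\Big(y'-G\frac{x+x'}2\Big)+\log\frac{\pi(x')}{\pi(x)}<0 .$$
Let $\psi_j^c$ be the largest $\psi(\sigma,\sigma')$ over contests at $j$. Then $(1-o(1))\psi_\circ\le\psi_j^c\le\psi_j$.

Consider patterns supported in $\mathcal B_j$. Call $\sigma$ a *champion* if $\sigma_I$ beats $\sigma'_I$ for every such $\sigma'$ with $\sigma'_j\ne\sigma_j$. Here $I$ is the component of $j$, in the $\delta_0$-graph, of the union of the two supports. All champions agree at $j$. Let $F_j(y')$ be their common sign at $j$, or $0$ if there is no champion. It depends only on $y'_{\mathcal B_j}$.

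Let $\mathcal O_t$ be the set of $j$ such that either $j\in S\setminus S_0$, or $F_j(y')\ne\operatorname{sgn}\beta_j$ for some $y'$ with $\|y'-y^*\|_\infty\le t/L$.

**Lemma 5.** We have $\mathbb P(j\in\mathcal O_3)\le C\psi_j^c$ and $\psi_j\le C\psi_j^c$. If $r>\vartheta$, then $\mathbb P(j\in\mathcal O_3)\le(2+o(1))\psi_\circ+C\psi_j^+$.

*Proof.* The events $j\in S\setminus S_0$ and $|S\cap\mathcal B_j|>m$ each require $m+1$ signals in a fixed set of polylogarithmic size. Their probability is at most $p^{-(m+1)\vartheta+o(1)}=o(\psi_\circ)$.

Condition on $\beta$ with $|S\cap\mathcal B_j|\le m$. Suppose $F_j(y')$ is wrong and $\|y'-y^*\|_\infty\le3/L$. Then the true pattern on $\mathcal B_j$ is not a champion. So there is a contest $(\sigma,\sigma')$ at $j$, with union of supports $I$, in which $\sigma=\operatorname{sgn}\beta_I$ does not beat $\sigma'$.

Since $|I|\le2m$, all $\delta_0$-neighbours of $I$ lie in $\mathcal B_j$. As $I$ is a component, none of its neighbours outside $I$ is a signal. Let $n_I$ count the signals outside $I$ that are $\delta_2$-neighbours of $I$. For $i\in I$,
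$$|y'_i-(G\beta_I+w)_i|\le a\tau(\delta_0n_I+m\delta_2)+3/L .$$
First-order optimality of $(x,x')$ gives $(x'-x)^\top G(\beta_I-x)\le0$. Also $\|x'-x\|_1\le2ma\tau$. Therefore
$$0\le\Lambda(y')\le(x'-x)^\top w-\frac{d^2}2+\log\frac{\pi(\sigma')}{\pi(\sigma)}+\Delta,\qquad \Delta=\frac{\vartheta L\,n_I}2+O(L^{-1/2}). \tag{7}$$
The probability that the right side is nonnegative is
$$\int\phi(t)\,\mathbf 1\{\pi(\sigma)\phi(t)\le e^\Delta\pi(\sigma')\phi(t-d)\}\,dt\le e^\Delta\,\frac{\psi(\sigma,\sigma')}{\pi(\sigma)} .$$
So the conditional probability that some admissible $y'$ causes an error is at most
$$2\sum_{(\sigma,\sigma')}\mathbf 1\{\operatorname{sgn}\beta_I=\sigma\}\;\varepsilon^{-n_I/2}\,\frac{\psi(\sigma,\sigma')}{\pi(\sigma)}. \tag{8}$$
The indicator has mean at most $2^m\pi(\sigma)$ and is independent of $n_I$. Also $\mathbb E\,\varepsilon^{-n_I/2}\le(1+\sqrt\varepsilon)^{2mK_{\delta_2}}\to1$. This proves the first claim.

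For the second claim, let $\beta=x$ be any element of $\mathcal X$. Then $\|y-y^*\|_\infty\le1/L$, and $\pi(x)\le\varepsilon^{n_I}\pi(\sigma)$ in every nonzero term of (8). Hence
$$\pi(x)\,\mathbb P_x\big(F_j(y)\ne\operatorname{sgn}x_j\big)\le C\psi_j^c .$$
Add this bound for two vectors $x,x'$ with different signs at $j$. By the Neyman–Pearson lemma the sum of the left sides is at least $\psi(x,x')$.

For the third claim, contests with $\|\sigma\|_0+\|\sigma'\|_0\ge2$ contribute at most $C\psi_j^+$. In the two remaining contests, the event $n_I\ge1$ contributes $o(\psi_\circ)$, since $\mathbb E[\varepsilon^{-n_I/2};n_I\ge1]\to0$. When $n_I=0$, (7) bounds their contribution by
$$2\bar\Phi\big(t_\circ-O(1/L)\big)+\varepsilon\,\Phi\big(t_\circ-\tau+O(1/L)\big)=(2+o(1))\psi_\circ. \qquad\square$$

**Lower bounds in Theorem 1.** Apply Lemma 5 to the deterministic matrix $\tilde\Gamma$, so that the prior below does not depend on $X$. For each $j$ choose a contest attaining $\psi_j^c$, with union of supports $I_j\subseteq\mathcal B_j$. Each $I_j$ meets at most $N^2$ of these sets. Greedy selection in decreasing order of $\psi^c_j$ gives a disjoint subfamily carrying at least $N^{-2}\sum_j\psi_j^c\ge c\mathcal R$.

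Independently on each selected $I_j$, let $\mu$ extend the nonzero entries of $x$ or those of $x'$, with probability $1/2$ each. Set all other entries of $\mu$ to $\tau$. Then $\beta_{I_j}$ is independent of the rest of $\beta$. It equals $x$ and $x'$ with probabilities at least $\pi(x)/4$ and $\pi(x')/4$.

Reveal the rest of $\beta$. By Neyman–Pearson and (5), every estimator errs at $j$ with probability at least $(1/4-o(1))\psi_j^c$. Thus $H^*\ge c\mathcal R$.

For (3), take the $\mu_j=\pm\tau$ independent and uniform, and reveal all coordinates except $\beta_j$. A scalar Gaussian problem remains. On each half-line, compare the null with the alternative of that sign. The error probability is at least
$$(2-o(1))\psi_\circ-\varepsilon\,\bar\Phi\big((1-o(1))\tau\big)=(2-o(1))\psi_\circ,$$
because $\psi_\circ\ge\frac\varepsilon2\bar\Phi(\tau/2)$. $\square$

## 5. An inequality for random supports

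From now on $\delta\in\{\delta_1,\delta_2\}$, $B=B^\delta$ and $E=E^\delta$. Put $\|v\|_*^2=\|v\|_G^2+\|v\|^2$.

**Lemma 6.** W.o.p., for all $u$ supported on $\bar S$ and all $v\in\mathbb R^p$,
$$|u^\top Ev|\lesssim\sqrt\nu\,\|u\|\,\|v\|_*+\delta\,\|u\|_\infty\|v\|_1. \tag{9}$$

*Proof.* We use the contraction principle [16, Theorem 4.12]. Let $\Psi$ be convex and increasing, let the $f_j$ be 1-Lipschitz with $f_j(0)=0$, and let the $\zeta_j$ be independent uniform signs. Then, for any bounded set of vectors $x$,
$$\mathbb E\,\Psi\Big(\tfrac12\sup_x\Big|\sum_j\zeta_jf_j(x_j)\Big|\Big)\le\mathbb E\,\Psi\Big(\sup_x\Big|\sum_j\zeta_jx_j\Big|\Big).$$

List $\mathcal B_j=\{\iota_1(j),\dots,\iota_N(j)\}$, allowing repetitions. Each map $\iota=\iota_k$ is at most $N$-to-one. For $t\ge0$ let $f_t(x)=(|x|-t)_+$ and
$$Z_t=\sup_{\|v\|_1\le1}\Big|\sum_j(b_j-\varepsilon)f_t\big((Ev)_{\iota(j)}\big)\Big| .$$
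Symmetrize, apply contraction given $b$, and use $\cosh x\le1+x^2$ for $|x|\le1$:
$$\mathbb E\,e^{Z_t/(4\delta)}\le\mathbb E\exp\Big(\frac1\delta\max_i\Big|\sum_j\zeta_jb_jE_{\iota(j)i}\Big|\Big)\le2\sum_i\exp\Big(\frac{\varepsilon}{\delta^2}\sum_jE_{\iota(j)i}^2\Big)\le2ep .$$
The last step uses $\varepsilon\sum_jE_{\iota(j)i}^2\le N\varepsilon\|G\|G_{ii}\le2N\nu\le\delta^2$.

The function $t\mapsto Z_t$ is $p$-Lipschitz and vanishes for $t\ge\delta$. A union bound over a grid of mesh $\delta/p$ gives $\sup_tZ_t\le\delta L^2$ w.o.p., for all $N$ maps.

Since $f_t(x)\le x^2/(4t)$, every $J\subseteq\bar S$ and $t>0$ satisfy
$$\|(Ev)_J\|_1\le t|J|+\frac{N^2\varepsilon\|Ev\|^2}{4t}+N\delta L^2\|v\|_1 .$$
Moreover,
$$\sqrt\varepsilon\,\|Ev\|\le\sqrt{\varepsilon\|G\|}\,\|v\|_G+\sqrt\varepsilon K_\delta\|v\|\le2\sqrt\nu\,\|v\|_* .$$
Optimizing over $t$ gives $\|(Ev)_J\|_1\lesssim\sqrt{\nu|J|}\,\|v\|_*+\delta\|v\|_1$.

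Apply this to $J_x=\{j:|u_j|>x\}$ and integrate over $0\le x\le\|u\|_\infty$. If $u_{(i)}$ is the $i$-th largest modulus in $u$, then
$$\int|J_x|^{1/2}dx\le\sum_iu_{(i)}/\sqrt i\le\sqrt{1+L}\,\|u\| .$$
This gives (9). $\square$

**Lemma 7.** Assume (9). For every $W$ with $\lambda=\|E_{WW}\|\ge\sqrt\delta$, one can compute from $E_{WW}$ a nonempty set $J\subseteq W$ with $|J\cap\bar S|\lesssim(\delta/\lambda)|J|$.

*Proof.* Take a unit eigenvector $x$ of $E_{WW}$ whose eigenvalue has modulus $\lambda$. Rank the coordinates in $W$ by decreasing $|x_j|$, and let $I_i$ contain the ranks in $[2^i,2^{i+1})$. There are $\ell=O(L)$ blocks, and $|x_j|\le2^{-i/2}$ on $I_i$.

Choose $i\le i'$ with $|x_{I_{i'}}^\top Ex_{I_i}|\ge\lambda/\ell^2$. Put $v=x_{I_i}$ and $M=2^{i'}$. Then
$$\|v\|_1\le\sqrt M,\qquad \|v\|_*^2\le\lambda+K_\delta+1,\qquad \|(Ev)_{I_{i'}}\|_1\ge\lambda\sqrt M/\ell^2 .$$

Let $g_1\ge g_2\ge\cdots$ be the moduli of $Ev$ on $I_{i'}$. Choose $t$ maximizing $tg_t$, and let $J$ consist of the top $t$ coordinates. Summing the harmonic series gives $tg_t\ge\lambda\sqrt M/\ell^3$.

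Put $f=|J\cap\bar S|/|J|$. Apply (9) with $u$ the sign vector of $Ev$ on $J\cap\bar S$, and divide by $\sqrt M$:
$$f\lambda\lesssim\sqrt{\nu f(\lambda+K_\delta+1)}+\delta .$$
Hence $f\lambda\lesssim\nu(\lambda+K_\delta+1)/\lambda+\delta\le2\delta$, because $\nu$ is negligible. $\square$

**The good event.** Taking $W=\bar S$ in Lemma 7 shows that
$$\|E_{\bar S\bar S}\|<\sqrt\delta, \tag{10}$$
since otherwise $1\lesssim\sqrt\delta$.

Except with probability at most $p(\varepsilon K_{\delta_2})^{L}$, each row of $B^{\delta_2}$ has at most $L$ nonzero entries in columns belonging to $S$. Together with (10) and (D3), this gives
$$\|G_{SS}\|\le3L,\qquad G_{S_0S_0}\succeq\tfrac{c_0}2I,\qquad \|Bu\|_\infty\le2L\|u\|_\infty\ \text{ if }\operatorname{supp}u\subseteq S. \tag{11}$$
For the middle bound, note that $B^{\delta_2}_{S_0S_0}$ is block diagonal, with blocks within $m\delta_2$ in norm of principal submatrices of $G$ of order at most $m$.

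Let $e=G_{S_0S_0}^{-1}w_{S_0}$, extended by zero. Put $\beta^o=\beta+e$ and $\xi=w-Ge$, so that $y=G\beta^o+\xi$ and $\xi_{S_0}=0$. Given $S$, the vectors $e$ and $\xi$ are centred Gaussian with bounded coordinate variances.

Apply (9) with $v$ the $j$-th basis vector and $u=(Ev)_S$. This gives $\|u\|\lesssim\delta$, so $(Ee)_j$ has conditional variance $\lesssim\delta^2$. Consequently, w.o.p.,
$$\|\beta^o\|_\infty\le L,\qquad \|\xi\|_\infty\le L,\qquad \|(B-B^{\delta_2})\beta-Ee\|_\infty\le1/L. \tag{12}$$
Section 6 is deterministic on the event that (9)–(12) hold for both values of $\delta$.

## 6. The estimator

### Refitting

For $T\subseteq\{1,\dots,p\}$, let $\hat\beta(T)$ minimize $x^\top Gx-2x^\top y$ subject to $\operatorname{supp}x\subseteq T$ and $\|x\|_\infty\le L$. Define the corrected data
$$y^\delta(T)=y-E^\delta\hat\beta(T).$$
For the analysis, put $\mathcal O=\mathcal O_2$ and
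$$h=\hat\beta(T)-\beta^o,\qquad k=k(T)=|T\triangle S|+|\mathcal O|,\qquad \mathcal H=\{j:|(Eh)_j|>1/L\}.$$
We have $y^\delta(T)-y^*=(B-B^{\delta_2})\beta-Ee-Eh$. By (12) and the locality of $F$,
$$j\notin\mathcal O\ \text{ and }\ \mathcal B_j\cap\mathcal H=\emptyset\quad\Longrightarrow\quad F_j(y^\delta(T))=\operatorname{sgn}\beta_j. \tag{13}$$

**Lemma 8.** For every $T$:

(a) $|\mathcal H\cap\bar S|\lesssim\delta k$.

(b) $|\mathcal H\cap W|\lesssim(\|E_{WW}\|+K_\delta^2)\,k$ for every $W$.

(c) If $\|E_{\bar T\bar T}\|\le\sqrt\delta$, then $|\mathcal H\cap\bar T|\lesssim\delta k$.

*Proof.* Write $h=u+v$ with $u=h_{S_0}$. We have $\|h\|_\infty\le2L$, and $v$ has at most $k$ nonzero entries. So $\|v\|_1\lesssim k$ and $\|v\|^2\lesssim k$.

Up to an additive constant, the objective equals $\|h\|_G^2-2h^\top\xi$. At the feasible point $\beta^o_T$ its value is $\lesssim k$, by (11) and (12). Since $|h^\top\xi|=|v^\top\xi|\lesssim k$, we get $\|h\|_G^2\lesssim k$. It follows that $\|v\|_*\lesssim\sqrt k+\|u\|$. By (9) and (11),
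$$\tfrac{c_0}2\|u\|^2\le u^\top Gh-u^\top Bv-u^\top Ev\lesssim\|u\|\sqrt k+k+\sqrt\nu\,\|u\|\big(\sqrt k+\|u\|\big).$$
Therefore
$$\|u\|_*^2+\|v\|_*^2\lesssim k. \tag{14}$$

(a) By (10), $\|(Eu)_{\bar S}\|^2\lesssim\delta k$. So the number of $j\in\bar S$ with $|(Eu)_j|>1/(2L)$ is $\lesssim\delta k$. Let $J=\{j\in\bar S:|(Ev)_j|>1/(2L)\}$. Applying (9) to the signs of $Ev$ on $J$ gives $|J|\lesssim\sqrt{\nu|J|k}+\delta k$. Hence $|J|\lesssim\delta k$.

(b) Let $x$ be the sign vector of $Eh$ on $J=\mathcal H\cap W$. By Cauchy–Schwarz,
$$|J|/L\le x^\top Gh-x^\top Bh\le\sqrt{|J|}\,\Big((\|E_{WW}\|+K_\delta)^{1/2}\|h\|_G+K_\delta\|h\|\Big).$$
Now use (14).

(c) Write $h=h_S+h_{T\setminus S}$. The hypothesis gives $\|(Eh_{T\setminus S})_{\bar T}\|^2\lesssim\delta k$. Let $J=\{j\in\bar T:|(Eh_S)_j|>1/(2L)\}$, and let $x$ be the sign vector of $Eh_S$ on $J$. Then $\|x\|_*^2\le(K_\delta+2)|J|$. Applying (9) to the pair $(h_S,x)$ gives
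$$|J|\lesssim\sqrt{\nu k(K_\delta+2)|J|}+\delta|J| .$$
Absorbing the last term yields $|J|\lesssim\nu K_\delta k\le\delta k$. $\square$

### Pruning

Define $\operatorname{Prune}(T;\delta,\lambda_0)$, for $\lambda_0\ge\sqrt\delta$, as follows. While $\|E_{\bar T\bar T}\|>\lambda_0$, compute $J$ from Lemma 7 with $W=\bar T$, and delete $T\cap\bar J$ from $T$. Each step deletes at least one index.

**Lemma 9.** Suppose that $|V\setminus S|\le M\max\{\lambda_0,\|E_{\bar V\bar V}\|\}$ for all $V\subseteq T$. Then the number of elements of $S$ deleted by pruning is $\lesssim\delta M$.

*Proof.* Consider a step at which the norm is $\lambda$ and the deleted set is $Q$. Since $J\subseteq\bar Q$, we have $|J|\le N|Q|$. Thus
$$|Q\cap S|\le N|J\cap\bar S|\lesssim(\delta/\lambda)|Q| .$$
As $\delta/\lambda\le\sqrt\delta$, at most half of $Q$ lies in $S$. Hence $|Q\cap S|\lesssim(\delta/\lambda)|Q\setminus S|$.

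Now consider all steps with $\lambda\in(t,2t]$. At the first of them, at most $2Mt$ indices outside $S$ remain. So these steps together delete $\lesssim\delta M$ elements of $S$. There are $O(L)$ dyadic ranges. $\square$

### The iteration

Let $K=K_{\delta_1}$. Start with $T=\emptyset$, and repeat the following round $\lceil L\rceil$ times.

1. Screen: $T_1=\operatorname{supp}F(y^{\delta_1}(T))$.
2. Prune coarsely: $T_2=\operatorname{Prune}(T_1;\delta_1,K^2)$.
3. Prune finely: $T_3=\operatorname{Prune}(T_2;\delta_2,\sqrt{\delta_2})$.
4. Clean: put $\hat\sigma_j=F_j(y^{\delta_2}(T_3))$ for $j\in T_3$, and $\hat\sigma_j=0$ otherwise. Set $T=\operatorname{supp}\hat\sigma$.

Output the last $\hat\sigma$.

**Proposition 10.** W.o.p., $d_H(\hat\sigma,\operatorname{sgn}\beta)\le(1+4/L)\,|\mathcal O|$.

*Proof.* Consider one round, with $k=k(T)$ at its start.

*Step 1.* By (13) and Lemma 8(a), $|S\setminus(T_1\cup\mathcal O)|\lesssim\delta_1k$. Let $V\subseteq T_1$. By (13), every $j\in V\setminus(S\cup\mathcal O)$ has a point of $\mathcal H$ in $\mathcal B_j\subseteq\bar V$. So Lemma 8(b) gives
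$$|V\setminus S|\lesssim\big(\|E^{\delta_1}_{\bar V\bar V}\|+K^2\big)k .$$

*Step 2.* Lemma 9 applies with $M\lesssim k$, so $\lesssim\delta_1k$ signals are deleted. The last display with $V=T_2$ gives $|T_2\setminus S|\lesssim K^2k$.

*Step 3.* Lemma 9 applies with $M\lesssim K^2k/\sqrt{\delta_2}$. So the number of deleted signals is $\lesssim\sqrt{\delta_2}K^2k=\delta_1k$. Also $k(T_3)\lesssim K^2k$.

*Step 4.* By (13) and Lemma 8(c), the number of errors in $T_3\setminus\mathcal O$ is $\lesssim\delta_2K^2k\le\delta_1k$.

Altogether the round makes $\lesssim\delta_1k$ errors outside $\mathcal O$. By the choice of $C_1$, this is at most $k/L$. The loss $D_t$ after round $t$ therefore satisfies
$$D_{t+1}\le|\mathcal O|+(D_t+|\mathcal O|)/L,\qquad D_0\le p .$$
The final loss is at most $(1+3/L)|\mathcal O|+pL^{-L}$. It is an integer, so the claim follows, including when $\mathcal O$ is empty. $\square$

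Taking expectations and using Lemma 5 gives both upper bounds. **This completes the proof of Theorem 1.**

**Proof of Corollary 2.** Condition (1) implies (D2). By Hölder's inequality, it also gives
$$\max_j(\Gamma^2)_{jj}\le Ap^{(1-2/\gamma)_+}.$$
As $\gamma<2/(1-\vartheta)$, we can choose a negligible $\nu\ge(\varepsilon\max_j(\Gamma^2)_{jj})^{1/2}$. Let $\tilde\Gamma$ be the spectral part of $\Gamma$ with eigenvalues at most $\nu/\varepsilon$. Then $0\preceq\Gamma-\tilde\Gamma\preceq(\varepsilon/\nu)\Gamma^2$, which proves (D1).

If $1<r/\vartheta<3+2\sqrt2$, then $\rho<2\vartheta$, so we may take $m=1$. The pairs defining $\mathcal R^+$ then have $d^2\ge2(1-h)\tau^2$. By (4) and the bound on $h$,
$$\psi_j^+\le p^{-\vartheta-r(1-h)/2}=o(\psi_\circ).$$
So (3) gives $H^*\sim H(\hat\sigma)\sim2p\psi_\circ$. Finally, Mills' ratio gives
$$\psi_\circ\sim\phi(t_\circ)\Big(\frac1{t_\circ}+\frac1{\tau-t_\circ}\Big),\qquad \frac{t_\circ^2}2=\rho L+\frac{r+\vartheta}{2r}\log2+o(1),$$
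which is the stated constant. $\square$

## 7. Proof of Theorem 3

Let $D=\lceil s\sqrt L\rceil$. Let $\Gamma$ be the Gram matrix of $p$ independent uniform vectors in $\{\pm D^{-1/2}\}^D$. W.o.p. all off-diagonal entries have modulus at most $L/\sqrt D$, which gives (D3).

Given the $j$-th vector, the terms $|\Gamma_{ij}|^\gamma$, $i\ne j$, are independent. Since $s^{\gamma/2}\ge p$, their sum has mean at most $C_\gamma pD^{-\gamma/2}=o(1)$. Truncating at $|\Gamma_{ij}|=L/\sqrt D$ bounds each term by $L^\gamma/p$. Hoeffding's inequality then gives (1) w.o.p. Fix such a $\Gamma$.

For this matrix the right side of (4) is always at least $\min\{\rho,\,2\vartheta,\,\vartheta+r/2-o(1)\}$. This proves the bound on $\sum_jp^{-\rho_j^*}$.

Take all $\mu_j=\tau$. In either design, $\operatorname{rank}X\le D$ and $\mathbb E\operatorname{tr}X^\top X=p$. The Gaussian maximum-entropy bound and Jensen's inequality give
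$$I(b;Y\mid X)\le\tfrac12\,\mathbb E\log\det(I+\varepsilon\tau^2XX^\top)\le\frac D2\log\Big(1+\frac{s\tau^2}D\Big)=o(sL).$$

Consider an estimator with risk at most $s$. Put $\hat b=|\hat\sigma|$, and let $U$ be an independent uniform index. Independence of the $b_j$ gives $I(b_U;\hat b_U)\le I(b;Y\mid X)/p=o(\varepsilon L)$.

Let $\alpha=\mathbb P(\hat b_U=1\mid b_U=1)$. Since $\mathbb P(\hat b_U=1)\le2\varepsilon$, keeping only the divergence term for $b_U=1$ gives
$$I(b_U;\hat b_U)\ge\varepsilon\Big(\alpha\log\frac1{2\varepsilon}-\log2\Big).$$
Hence $\alpha=o(1)$, and the risk is at least $(1-o(1))s$. The zero estimator has risk $s$. $\square$

## 8. Proof of Theorem 4

Take $\delta_0=\eta_0/(8m\bar r)$. Then the estimator of Section 6 uses $(\vartheta,r)$ only through $F$. For $\eta_0\le q<u\le\bar r$, let $\hat\sigma^{q,u}$ and $\mathcal R(q,u)$ be the estimator and rate built from $G$ with sparsity $p^{-q}$ and magnitudes in $[\sqrt{2uL},\sqrt{2\bar rL}]$. The rate is computable in polynomial time and is nonincreasing in $u$.

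Proposition 10 uses only the locality of $F$, so it applies to each $\hat\sigma^{q,u}$. For $u\le r$, the bound (8) remains valid, and its indicator has mean at most $2^mp^{m(q-\vartheta)_+}\pi(\sigma)$. The exceptional events in Lemma 5 are still of smaller order, since $(m+1)\vartheta\ge\bar r+\eta_0$ and $\mathcal R(q,u)\ge p^{1-\bar r-o(1)}$. Thus
$$H(\hat\sigma^{q,u})\le CM\quad\text{and}\quad\mathbb E|\mathcal O_3|\le CM,\qquad M=p^{m(q-\vartheta)_+}\mathcal R(q,u). \tag{15}$$

**A tail bound.** We claim that for $u\le r$ and each fixed $\eta>0$, w.o.p.,
$$d_H(\hat\sigma^{q,u},\operatorname{sgn}\beta)\le p^\eta(M+1). \tag{16}$$
Fix an integer $t$. Call $(j_1,\dots,j_t)$ *separated* if its mutual distances in the $\delta_2$-graph exceed $4m+2$. The events $j_i\in\mathcal O_2$ then depend on disjoint sets of the $b_j$, and on the vectors $w_{\mathcal B_{j_i}}$.

The joint covariance $\Sigma$ of these vectors is within $tN\delta_2$ in norm of its block-diagonal part $\Sigma_0$. Since $\|\Sigma^{1/2}-\Sigma_0^{1/2}\|\le\|\Sigma-\Sigma_0\|^{1/2}$, they can be coupled with independent copies to within $1/L$, w.o.p. Consequently
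$$\mathbb P(j_1,\dots,j_t\in\mathcal O_2)\le\prod_i\mathbb P(j_i\in\mathcal O_3)+p^{-t}.$$
So the expected number of separated tuples in $\mathcal O_2$ is at most $(CM)^t+1$.

If $|\mathcal O_2|\ge p^{\eta/2}(M+1)$, there are at least $(|\mathcal O_2|/2)^t$ such tuples, because balls of fixed radius have polylogarithmic size. By Markov's inequality this has probability $O(p^{-\eta t/2})$. As $t$ is arbitrary, Proposition 10 gives (16).

**Estimating $\vartheta$.** Note that $m\ge2$. By (4) and (D3), there is $c\in(0,\eta_0/2]$, depending only on $\eta_0,\bar r,c_0$, such that
$$\mathcal R(q,q+\eta_0/2)\le p^{1-q-c}.$$
Fix $\eta<c/(3m+1)$. Consider the grid $q=\eta_0+i\eta$, $i\ge0$, restricted to $q+\eta_0/2\le\bar r$. Let $\hat q$ be the first grid point with
$$\|\hat\sigma^{q,q+\eta_0/2}\|_0\ge p^{1-q+\eta}.$$
If there is none, output zero.

For $q\le\vartheta+3\eta$, (16) bounds the loss of $\hat\sigma^{q,q+\eta_0/2}$ by $o(p^{1-q})$. Also $|S|=(1+o(1))s$ w.o.p. So the inequality fails for all $q\le\vartheta$, and holds at a grid point in $[\vartheta+2\eta,\vartheta+3\eta]$. Hence $\vartheta<\hat q\le\vartheta+3\eta$ w.o.p. The grids are finite, so it suffices to analyse each fixed $q$ in this range.

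**Choosing the signal strength.** Put $u_i=q+\eta_0/2+i\eta$ for $0\le i\le i_1$. Here $i_1$ is the first index for which $\mathcal R(q,u_i)\le p^{-4m\eta}$ or $u_i+\eta>\bar r$. Put $\Delta_i=p^{8m\eta}\mathcal R(q,u_i)$. Let $\hat\imath$ be the largest $i\le i_1$ such that
$$d_H(\hat\sigma^{q,u_i},\hat\sigma^{q,u_{i'}})\le2\Delta_{i'}\qquad\text{for all }i'<i .$$
Output $\hat\sigma^{q,u_{\hat\imath}}$.

Let $i_*$ be the largest $i\le i_1$ with $u_i\le r$. It exists because $u_0\le r$. Suppose $i'\le i\le i_*$ and $i'<i_1$. Then (16) bounds the loss at index $i$ by $\Delta_{i'}$. Hence $\hat\imath\ge i_*$ w.o.p.

If $r-\eta\le u\le r$, raising all nonzero magnitudes below $\tau$ to $\tau$ changes each $d^2$ by $O(\eta L)$. Since $q>\vartheta$, (5) gives
$$\mathcal R(q,u)\le p^{C\eta}\,\mathcal R(\vartheta,r). \tag{17}$$

There are two cases.

* If $i_*<i_1$, the triangle inequality bounds the loss by $3\Delta_{i_*}$ w.o.p., and (17) applies to $u_{i_*}$.
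* If $i_*=i_1$, the output is $\hat\sigma^{q,u_{i_*}}$ w.o.p. By (15), its risk is at most $Cp^{3m\eta}\mathcal R(q,u_{i_*})$. By the definition of $i_1$, either this is $O(p^{-\eta})$ or (17) applies.

In both cases the risk is at most $p^{C\eta}\mathcal R(\vartheta,r)+O(p^{-\eta})$, uniformly over the parameters, with $C$ independent of $\eta$. Let $\eta\to0$ sufficiently slowly, and use the lower bound of Theorem 1. $\square$
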